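\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\acd}{\mathrm{acd}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
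\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}

\begin{document}

\title[Real characters of bounded degree]{Real characters of bounded degree\\ and abelian normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Isaacs and Passman, a finite group whose irreducible characters have bounded degree has an abelian normal subgroup of bounded index. We determine the fields $\FF$ for which this remains true when only the $\FF$-valued characters are considered and their common kernel is factored out. Real, rational and $p$-rational characters are all covered. For strongly real characters we also prove quantitative theorems of It\^o--Michler and Gluck type. If their degrees have $2$-part at most $2^e$, then $|G:\bO_2(G)|_2\le 2^{ce}$. If their degrees are at most $b$, then the Fitting subgroup of $\bO^{2'}(G)$ has index at most $b^{c\log b}$, and this order of growth is best possible.
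\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems tie the character degrees of a finite group $G$ to its normal structure. By the It\^o--Michler theorem \cite{Ito,Michler}, $G$ has a normal Sylow $p$-subgroup if no degree is divisible by $p$. By the Isaacs--Passman theorem \cite{IP}, $G$ has an abelian normal subgroup whose index is bounded in terms of the largest degree $b$. Both have quantitative forms. Moret\'o and Wolf \cite{MoW} for solvable groups, and Yang and Qian \cite{YQ} in general, bounded $|G:\bO_p(G)|_p$ by a fixed power of the largest $p$-part of a degree. Gluck \cite{Gluck} bounded the index of the Fitting subgroup $\bF(G)$ by a fixed power of $b$. One can take $b^4$ in general \cite{CHMN}, and Zhang \cite{Zhang} has recently obtained the conjectured bound $b^2$ for solvable groups.

Much work has gone into the question of what survives when only characters with a prescribed field of values are known. Recall that an irreducible character is \emph{strongly real} if it is afforded by a real representation. There are It\^o--Michler theorems for real and strongly real characters \cite{DNT,IN,MT,Tiep} and for $p$-rational characters \cite{NT}, most recently refined by Dolfi, Tiep and Zeng \cite{DTZ}. Hung and Tiep \cite{HT} showed that a Sylow $2$-subgroup is normal as soon as $\acd_{2,+}(G)<4/3$, where $\acd_{2,+}(G)$ is the average degree of the strongly real irreducible characters that are linear or of even degree. These results concern degrees that are prime to $p$ or very small on average.

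In this paper we allow an arbitrary bound on the degrees. A set of characters says nothing about its common kernel, so the most one can hope for is the Isaacs--Passman conclusion modulo that kernel. Our first result says exactly when it holds.

\begin{theorem}\label{main-fields}
For a subfield $\FF$ of $\CC$, the following are equivalent.
\begin{enumerate}
\item[(i)] For every $n$, the roots of unity of degree at most $n$ over $\FF$ generate a finite extension of $\FF$.
\item[(ii)] There is a function $f$ with the following property. If the $\FF$-valued irreducible characters of a finite group $G$ have degree at most $b$, then $G$ has a normal subgroup $A$ of index at most $f(b)$ such that $A'$ lies in the kernel of all of them.
\end{enumerate}
Moreover, {\rm(ii)} holds with ``strongly real'' in place of ``$\FF$-valued''.
\end{theorem}

\noindent Conversely, an irreducible character of $G/A'$ has degree at most $|G:A|$. So (ii) characterizes the groups whose $\FF$-valued characters have bounded degree. Condition (i) holds for $\RR$, for every number field, and for the field generated by the roots of unity of $p'$-order. The case $\FF=\CC$ is the Isaacs--Passman theorem.

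For strongly real characters we can say much more. Let $b_+(G)$ be the largest degree of a strongly real irreducible character of $G$, and let $2^{e_+(G)}$ be the largest power of $2$ dividing such a degree. Logarithms are to base $2$, and $c$ denotes an absolute constant, not always the same one.

\begin{theorem}\label{main-sylow}
For every finite group $G$ we have $|G:\bO_2(G)|_2\le 2^{c\,e_+(G)}$.
\end{theorem}

\noindent The case $e_+(G)=0$ is the real It\^o--Michler theorem of \cite{DNT,MT}. Up to the value of $c$, Theorem~\ref{main-sylow} also contains the Yang--Qian bound for $p=2$.

A group of odd order has no nonprincipal real irreducible character. As in \cite{IN}, we therefore pass to $\bO^{2'}(G)$, the subgroup generated by the $2$-elements, to obtain a real version of Gluck's theorem.

\begin{theorem}\label{main-fitting}
Let $G$ be a finite group, $K=\bO^{2'}(G)$, $b=b_+(G)$ and $e=e_+(G)$. Then
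\[
|K:\bF(K)|\le b^{ce}\le b^{c\log b}.
\]
On the other hand, there are solvable groups $G=\bO^{2'}(G)$ with $b$ arbitrarily large and $|G:\bF(G)|\ge b^{(\log b)/16}$.
\end{theorem}

\noindent So Gluck's polynomial bound is false for real characters, and the true order of growth is $b^{\Theta(\log b)}$. When $\bO_2(G)=1$ we also get a quasi-polynomial bound in Theorem~\ref{main-fields}, with a conclusion that does not mention characters.

\begin{theorem}\label{main-abelian}
Let $G$ be a finite group with $\bO_2(G)=1$, and let $b=b_+(G)$. Then $G$ has a normal subgroup $A$ of odd order and of index at most $2^{c(\log b)^6}$ such that $\bO^{2'}(G)$ centralizes $A'$.
\end{theorem}

\noindent Such an $A'$ lies in the kernel of every real $\chi\in\Irr(G)$. Indeed, a constituent of $\chi_{A'}$ is sent to its complex conjugate by a $2$-element, so it is real, and hence principal.

The maximum in Theorems~\ref{main-sylow}--\ref{main-abelian} cannot be replaced by the average $\acd_{2,+}(G)$, and Theorem~\ref{main-sylow} has no analogue for the $p$-parts of real degrees when $p$ is odd; see Examples~\ref{ex-average} and \ref{ex-sharp}.

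Theorem~\ref{main-fields} does not use the classification of finite simple groups. Its proof finds a new $\FF$-valued character inside $\chi_1\overline{\chi}_2\chi_3$ when the $\chi_i$ have the same Clifford theory over a normal subgroup. The other three theorems use the classification. The main tool for Theorem~\ref{main-fitting} is Theorem~\ref{subspace}, which finds a large orbit of a linear group through a prescribed subspace.

We do not make the function in Theorem~\ref{main-fields} explicit, and we do not expect the exponent $6$ in Theorem~\ref{main-abelian} to be optimal. By Example~\ref{ex-sharp} it cannot be less than $2$.

\begin{question}
For real characters, can one take $f(b)=2^{(\log 2b)^c}$ in Theorem~\ref{main-fields}?
\end{question}

Section~\ref{sec-prelim} constructs the strongly real characters that we need. Sections~\ref{sec-fields}--\ref{sec-abelian} prove the four theorems in order, and Section~\ref{sec-fields} can be read on its own.

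\section{Existence of some strongly real characters}\label{sec-prelim}

Our notation follows \cite{Isaacs}. We write $I_G(\theta)$ for an inertia group, $\Sol(G)$ for the solvable radical, and $\bF_i(G)$ for the terms of the ascending Fitting series. We use the following known results.

\begin{enumerate}
\item[(R1)] (Gasch\"utz) $\bF(G)/\Phi(G)=\bF(G/\Phi(G))$ is a direct product of abelian minimal normal subgroups of $G/\Phi(G)$ and is complemented there. The group $\Sol(G)/\bF(G)$ acts faithfully on it.
\item[(R2)] (P\'alfy, Wolf; see \cite[Theorem~3.5]{MaW}) A solvable group acting faithfully and completely reducibly on a finite vector space $V$ has order at most $|V|^{9/4}$. By (R1), $|X|\le|\bF(X)|^{13/4}$ for every solvable group $X$.
\item[(R3)] (\cite{IsaacsOrbits}) A $2$-group $Q$ acting faithfully on a group of odd order has an orbit of size at least $|Q|^{1/2}$.
\item[(R4)] (\cite[Theorem~E]{MoW}) If $V$ is a finite faithful completely reducible module, possibly of mixed characteristic, for a solvable group $X$, then $\bC_X(v)\le\bF_9(X)$ for some $v\in V$.
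\item[(R5)] (\cite{Guralnick}) A nonabelian simple group, and hence a direct product of such groups, is generated by two Sylow $2$-subgroups.
\item[(R6)] (\cite[Theorem~2.1]{HT}) A nonabelian simple group $S$ has an irreducible character $\theta$ of even degree that extends to a strongly real character of $I_{\Aut(S)}(\theta)$.
\item[(R7)] (\cite[Lemma~2.1]{MT}) If $N\unlhd G$ has odd index, then every strongly real character in $\Irr(N)$ lies under a strongly real character in $\Irr(G)$.
\end{enumerate}

Our first lemma is essentially known from work of Gow \cite{Gow} and Gow and Murray \cite{GM}. We include a short proof, whose second half is an argument of Robinson \cite{Robinson}.

\begin{lemma}\label{lift}
Let $N\unlhd G$, and let $\beta$ be a $2$-block of $N$ that is $G$-conjugate to its complex conjugate. Then some strongly real $\chi\in\Irr(G)$ lies over a character in $\beta$. In particular, if $|N|$ is odd and $\theta\in\Irr(N)$ is $G$-conjugate to $\overline\theta$, then $\theta$ lies under a strongly real irreducible character of $G$.
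\end{lemma}

\begin{proof}
Let $\cO$ be the complete discrete valuation ring of a splitting $2$-modular system. Let $*$ be the linear extension of $g\mapsto g^{-1}$, and let $f=f^*$ be the sum of the block idempotents of the $G$-conjugates of $\beta$. Now $\bZ(\cO G)$ is a permutation lattice for the group of order $2$ acting through $*$. By the Krull--Schmidt theorem, so is its direct summand $\bZ(\cO G)f$. The trace of $*$ on this summand is the number of real irreducible characters of $G$ lying over $\beta$.

Suppose that this number is zero. Then the lattice is free, so $f=z+z^*$ with $z\in\bZ(\cO G)$. Deleting the terms outside $N$ gives $f=y+y^*$ with $y\in\bZ(\cO N)$ invariant under $G$. Let $\omega_\beta$ be the central character of $\beta$, with values in the residue field. Then $\omega_\beta(y^*)=\omega_{\overline\beta}(y)=\omega_\beta(y)$, and so $1=\omega_\beta(f)=0$, a contradiction.

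Hence some projective indecomposable character $\Psi$, in a block covering $\beta$, has a real irreducible constituent. If $g$ has odd order, then its number of square roots is $\rho(g)$, where $\rho$ is the permutation character of $G$ on $\{t\in G: t^2=1\}$. Since $\Psi$ vanishes on elements of even order, the Frobenius--Schur indicators $\nu_2(\chi)$ satisfy
\[
\sum_{\chi\in\Irr(G)}[\Psi,\chi]\,\nu_2(\chi)=\frac1{|G|}\sum_{g\in G}\Psi(g^2)=[\Psi,\rho]\ge0 .
\]
Not all terms on the left are zero, so one of them is positive.
\end{proof}

If $x$ is an automorphism of a group, we call a character $\theta$ of that group \emph{$x$-real} if $\theta^x=\overline\theta$.

\begin{lemma}\label{parity}
Let $x$ be an automorphism of $2$-power order of a group $N$ of odd order, and let $H\le N$ be $x$-invariant. Every $x$-real $\psi\in\Irr(H)$ lies under an $x$-real character in $\Irr(N)$, and every $x$-real $\theta\in\Irr(N)$ lies over an $x$-real character in $\Irr(H)$.
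\end{lemma}

\begin{proof}
The permutation $\chi\mapsto\overline{\chi^x}$ has $2$-power order. So an $x$-real character of odd degree, such as $\psi^N$ or $\theta_H$, has an $x$-real irreducible constituent.
\end{proof}

\begin{theorem}\label{simple}
There is a constant $c_0$ such that the following hold for every nonabelian finite simple group $S$.
\begin{enumerate}
\item[(i)] Some $\theta\in\Irr(S)$ with $\theta(1)^{c_0}\ge3|\Aut(S)|$ extends to a strongly real character of $\Aut(S)$.
\item[(ii)] If $|\Aut(S)|_2>c_0$, then $S$ has a real $2$-block all of whose irreducible characters $\theta$ satisfy $(\theta(1)_2)^{c_0}\ge|\Aut(S)|_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Each sporadic group, and the Tits group, has a nonprincipal irreducible character with a strongly real extension to its automorphism group \cite{Atlas}. Suppose that $S$ is of Lie type, which includes $\Al_5$ and $\Al_6$. Its Steinberg character $\theta$ extends to a rational representation of $\Aut(S)$ \cite{Feit}, and $|\Aut(S)|\le|S|^2\le\theta(1)^6$.

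Let $S=\Al_n$ with $n\ge7$. Some partition $\mu$ of $n-1$ labels a character of $\Sy_{n-1}$ of degree at least $((n-1)!/2^{n-1})^{1/2}$. At least two partitions of $n$ contain $\mu$, and at most one of them is self-conjugate. Any other one labels a character of at least this degree that is irreducible on $\Al_n$.

\smallskip
(ii) We may disregard any family of groups on which $|\Aut(S)|_2$ is bounded, such as a finite family or the groups ${}^2G_2(q)$. For Lie type in characteristic $2$ we have $|\Out(S)|_2\le|S|_2$, and we take the block of the Steinberg character.

Let $S=\Al_n$ with $n$ large. Let $t\le n-2$ be the largest triangular number with $t\equiv n\pmod 2$, so that $n-t=O(\sqrt n)$. The $2$-block of $\Sy_n$ whose core has size $t$ has a Sylow $2$-subgroup of $\Sy_{n-t}$ as a defect group. This is not contained in $\Al_n$, so the block covers a unique, and hence real, block of $\Al_n$. The characters in the latter satisfy $\theta(1)_2\ge|\Sy_n|_2/2^{n-t+1}\ge|\Sy_n|_2^{1/2}$.

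It remains to treat $S=\cG^F/\bZ(\cG^F)$, where $\cG$ is simple and simply connected of rank $r$, and $F$ is a Frobenius map over $\FF_q$ with $q$ odd. Put $w=(q^2-1)_2\ge8$. The Weyl group has $2$-part at most $4^r$, so the order formulas give $|S|_2\le w^r4^r$ and $|\Out(S)|_2\le w^3$. Thus $|\Aut(S)|_2\le w^{5r}$. Let $\cG^*$ be the dual group and $G^*=(\cG^*)^F$. We will find a real semisimple element $s\in G^*$ of odd order such that
\begin{equation}\label{element}
\bC_{\cG^*}(s)\text{ is connected}\quad\text{and}\quad|G^*:\bC_{G^*}(s)|_2\ge w^{r/12}.
\end{equation}

This suffices, by the following standard facts; see \cite[Chapters 13 and 14]{DM}. The semisimple character $\chi_s$ of $\cG^F$ is irreducible, and $\overline{\chi}_s=\chi_{s^{-1}}=\chi_s$. Its central character is real and of odd order, so $\chi_s\in\Irr(S)$, and its block is real. By \cite{BM}, each character in that block lies in the Lusztig series of $st$ for some $2$-element $t\in\bC_{G^*}(s)$. Its degree is therefore divisible by $|G^*:\bC_{G^*}(st)|_2$, which is a multiple of $|G^*:\bC_{G^*}(s)|_2$.

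Assume first that $r\le8$, so that we may take $q\ge9$. Let $q\equiv\eta\pmod4$ with $\eta=\pm1$. Let $\alpha$ be the highest root of $\cG^*$ and $\cY=\langle U_\alpha,U_{-\alpha}\rangle$, so that $\cY^F$ is $\mathrm{SL}_2(q)$ or $\mathrm{PGL}_2(q)$. Choose $s\in\cY^F$ of odd order $(q+\eta)/2\ge5$. Then $s$ is real in $\cY^F$, where it has $q(q-\eta)$ conjugates. To compute its centralizer we conjugate in $\cY$ and write $s=\alpha^\vee(a)$, with $a$ of order $(q+\eta)/2$. For every root $\gamma$ we have $|\langle\gamma,\alpha^\vee\rangle|\le2$, so $\gamma(s)$ determines $\langle\gamma,\alpha^\vee\rangle$. Hence the stabilizer of $s$ in the Weyl group is that of $\alpha^\vee$, which is generated by the reflections in the roots orthogonal to $\alpha$. Thus $\bC_{\cG^*}(s)$ is generated by a maximal torus and the $U_\gamma$ with $\gamma\perp\alpha$. It is connected, and it normalizes $\cY$ because $\alpha$ is long. It follows that $q(q-\eta)$ divides $|G^*:\bC_{G^*}(s)|$. As $(q-\eta)_2=w/2\ge w^{2/3}$, we obtain \eqref{element}.

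Assume now that $r\ge9$. Let $X$ be a group $\GL_n(q)$, $\mathrm{GU}_n(q)$, $\mathrm{Sp}_n(q)$ or $\mathrm{SO}^{\epsilon}_n(q)$ of the same type as $G^*$. Let $m$ be the largest multiple of $4$ with $m\le n-2$, and let $\ell$ be a primitive prime divisor of $q^m-1$. The natural subgroup $Y=\GL_m(q)$, $\mathrm{GU}_m(q)$, $\mathrm{Sp}_m(q)$ or $\mathrm{SO}^-_m(q)$ of $X$ contains an element $\tilde s$ of order $\ell$ with $m$ distinct eigenvalues, all different from $1$. They are closed under inversion because $q^{m/2}\equiv-1\pmod\ell$. The centralizer of $\tilde s$ in the algebraic group underlying $X$ is the product of a torus and the connected classical group on the fixed space. So $\tilde s$ is real in $X$ by the Lang--Steinberg theorem.

Since $1$ is the only repeated eigenvalue of $\tilde s\in X$, no other scalar multiple of $\tilde s$ is conjugate to it. Hence its image $s\in G^*$ has connected centralizer, and the class of $s$ has size $|X:\bC_X(\tilde s)|$. This is a multiple of $|Y:\bC_Y(\tilde s)|$. Here $|\bC_Y(\tilde s)|$ is $q^m-1$ in the first two cases and $q^{m/2}+1$ in the others. So the index is divisible by $\prod_{i=1}^{m/2-1}(q^{2i}-1)$, and hence by $w^{m/2-1}$. As $m\ge r-4$, we obtain \eqref{element} again.
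\end{proof}

\begin{proposition}\label{radical}
For every finite group $G$,
\[
|G:\Sol(G)|\le b_+(G)^{c_0}\quad\text{and}\quad|G:\Sol(G)|_2\le2^{c\,e_+(G)}.
\]
\end{proposition}

\begin{proof}
We may assume that $\Sol(G)=1\ne G$. We prove the first bound by induction on $|G|$. Let $N\cong S^k$ be a minimal normal subgroup, and take $\theta$ as in Theorem~\ref{simple}(i). Let $V$ be a real $\Aut(S)$-module extending $\theta$. Then $\Aut(S)\wr\Sy_k$, and hence $G$, acts on $V^{\otimes k}$, and Gallagher's theorem gives $b_+(G)\ge\theta(1)^kb_+(G/N)$. Write $R/N=\Sol(G/N)$. Then $\bC_R(N)$ is solvable and normal, so it is trivial. A solvable subgroup of $\Sy_k$ has order at most $3^k$ \cite{Dixon}, so $|R|\le(3|\Aut(S)|)^k\le\theta(1)^{c_0k}$. Also $|G:R|\le b_+(G/N)^{c_0}$ by induction, and the first bound follows.

For the second, put $e=e_+(G)$ and let $S_1\times\dots\times S_k$ be the socle of $G$. Then $G$ embeds in a product $\prod_S\Aut(S)\wr\Sy_{k_S}$ over isomorphism types, so $|G|_2\le2^k\prod_i|\Aut(S_i)|_2$. Choose one character as in (R6) for each type $S$, and form the corresponding product character of the socle. The tensor construction extends it to a strongly real character of its inertia group, as in \cite[Theorem~2.2]{HT}. Inducing to $G$ shows that $k\le e$.

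Let $N\unlhd G$ be the product of the $S_i$ with $|\Aut(S_i)|_2>c_0$. Apply Lemma~\ref{lift} to the product of the blocks given by Theorem~\ref{simple}(ii). This shows that the product of $|\Aut(S_i)|_2$ over these $i$ is at most $2^{c_0e}$. Hence $|G|_2\le(2c_0)^e2^{c_0e}$.
\end{proof}

\section{Fields of values -- Theorem~\ref{main-fields}}\label{sec-fields}

Let $\LL$ be a subfield of $\CC$, let $N\unlhd G$, and let $\chi\in\Irr(G)$ be $\LL$-valued and afforded by $V$. The $\LL$-span $\cA(\chi)$ of the image of $G$ in $\End(V)$ satisfies $\cA(\chi)\otimes_\LL\CC=\End(V)$. Let $B(\chi)$ be the centralizer of $N$ in $\cA(\chi)$. It is a semisimple $\LL$-algebra on which $G/N$ acts, and $B(\chi)\otimes_\LL\CC=\End_N(V)$. The primitive central idempotents of $\End_N(V)$ correspond $G$-equivariantly to the irreducible constituents of $\chi_N$.

\begin{lemma}\label{finite}
Assume that the absolute Galois group of $\LL$ is topologically finitely generated, and let $Y$ be a finite group. Up to equivariant isomorphism, there are only finitely many semisimple $\LL$-algebras of a given dimension with an action of $Y$.
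\end{lemma}

\begin{proof}
Over $\overline\LL$ there are finitely many semisimple algebras of each dimension. Each has finitely many actions of $Y$ up to isomorphism, since the homomorphisms from a finite group to a linear algebraic group in characteristic $0$ form finitely many conjugacy classes \cite{Weil}. The $\LL$-forms of a given $Y$-algebra $B$ are classified by $H^1(\LL,\Aut_Y(B))$. Under our hypothesis, $H^1(\LL,\cG)$ is finite for every linear algebraic group $\cG$, by the theorem of Borel and Serre \cite[Chapter~III, \S4]{Serre}.
\end{proof}

\begin{lemma}\label{triple}
Let $\chi_1,\chi_2,\chi_3\in\Irr(G)$ be $\LL$-valued, and suppose that the $G/N$-algebras $B(\chi_j)$ are all identified with one algebra $B$. Let $\theta_j$ be the constituent of $(\chi_j)_N$ corresponding to a fixed primitive central idempotent of $B\otimes\CC$, and let $T$ be the common inertia group of the $\theta_j$. Assume that $\Theta=\theta_1\overline\theta_2\theta_3$ is irreducible and $I_G(\Theta)=T$. Then $\chi_1\overline\chi_2\chi_3$ has an $\LL$-valued irreducible constituent lying over $\Theta$. If $\LL=\RR$ and the $\chi_j$ are strongly real, this constituent can be taken strongly real.
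\end{lemma}

\begin{proof}
Write $B\otimes\CC=\prod_{a=1}^t\End(M_a)$, with primitive central idempotents $z_a$. The module affording $\chi_j$ is $V_j=\bigoplus_aX_{j,a}\otimes M_a$, where the $X_{j,a}$ are irreducible $N$-modules. The algebra
\[
\cA=\cA(\chi_1)\otimes_\LL\cA(\chi_2)^{\mathrm{op}}\otimes_\LL\cA(\chi_3)
\]
is an $\LL$-form of $\End(V_1\otimes V_2^*\otimes V_3)$ containing the image of $G$.

Let $\{u_i\}$ and $\{u_i'\}$ be dual bases of $B$ for the regular trace form, and put
\[
\varepsilon=\sum_iu_i\otimes u_i'\otimes1,\qquad\zeta=\sum_az_a\otimes1\otimes z_a.
\]
The first element does not depend on the choice of basis, and the second arises in the same way from $\bZ(B)$. So both lie in $\cA$ and commute with $G$. Computing with matrix units, we see that $\varepsilon$ annihilates $M_a\otimes M_{a'}^*$ for $a\ne a'$ and projects $M_a\otimes M_a^*$ onto the line spanned by the identity. Hence $\varepsilon\zeta$ is an idempotent, and its image is a $G$-module $W$ with
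\[
W_N\cong\bigoplus_a(X_{1,a}\otimes X_{2,a}^*\otimes X_{3,a})\otimes M_a .
\]
The modules in parentheses afford the $t$ distinct conjugates of $\Theta$. Therefore $u\mapsto1\otimes1\otimes u$ gives a $G$-equivariant isomorphism $B\otimes\CC\to\End_N(W)$. Taking fixed points, we get $\End_G(W)\cong\End_G(V_3)=\CC$, so $W$ is irreducible. Its character is $g\mapsto\operatorname{tr}(\varepsilon\zeta g)\in\LL$. In the strongly real case $\cA$ is a full real matrix algebra, so $W$ is defined over $\RR$.
\end{proof}

Assume now that $\FF$ satisfies Theorem~\ref{main-fields}(i). Let $\cX$ be the set of $\FF$-valued irreducible characters of $G$, or let $\FF=\RR$ and let $\cX$ be the set of strongly real ones. Suppose that all members of $\cX$ have degree at most $b$.

Let $N\unlhd G$ and $\chi\in\cX$. If $\chi_N$ has $t$ distinct irreducible constituents, of degree $d$, then the image of $\CC N$ in the representation affording $\chi$ has dimension $td^2$. Let $\pi(N)$ be the maximum of $td^2$ over those $\chi\in\cX$ for which $d>1$, and put $\pi(N)=0$ if there are none. Clearly $\pi(M)\le\pi(N)\le b^2$ for normal subgroups $M\le N$.

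\begin{proposition}\label{descent}
If $\pi(N)>0$, then $N$ contains a normal subgroup $M$ of $G$ such that $\pi(M)<\pi(N)$ and $|G:M|$ is bounded in terms of $\FF$, $b$ and $|G:N|$.
\end{proposition}

\begin{proof}
Let $\EE$ be the finite extension of $\FF$ generated by the roots of unity of degree at most $b$. It contains all eigenvalues of the representations affording the members of $\cX$. Lift generators of $\Gal(\EE/\FF)$ to $\Gal(\overline\FF/\FF)$, and let $\LL$ be the fixed field of the lifts. Then $\LL\cap\EE=\FF$, and Lemma~\ref{finite} applies to $\LL$. When $\FF=\RR$ we take $\LL=\RR$.

We construct normal subgroups $N=N_0\ge N_1\ge\cdots$ of $G$ and characters $\chi_j\in\cX$, stopping as soon as $\pi(N_j)<\pi(N)$. The index $|N:N_j|$ will be bounded in terms of $b$ and $j$, and the following will hold.
\begin{enumerate}
\item[(a)] The character $\chi_j$ attains $\pi(N)$, and the distinct irreducible constituents of $(\chi_j)_N$ restrict to distinct irreducible characters of $N_{j-1}$.
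\item[(b)] The constituents of $\chi_1,\dots,\chi_j$ on $N_j$ are linear. If $\nu$ is a product of at most four of them and their inverses, and $\nu$ has order at most $b^3$, then $\nu=1$.
\end{enumerate}

Suppose that $\pi(N_{j-1})=\pi(N)$, and let $\chi_j$ attain $\pi(N_{j-1})$. Then $\CC N_{j-1}$ and $\CC N$ have the same image in its representation, which gives (a). By Jordan's theorem, $N_{j-1}$ has a $G$-invariant subgroup of bounded index on which the constituents of $\chi_j$ are linear. The products of the kind described in (b) form a $G$-invariant set $\Lambda$ of at most $(2jb+1)^4$ linear characters of this subgroup. If a member of $\Lambda$ restricts to the current subgroup with order between $2$ and $b^3$, replace the subgroup by the intersection of the kernels of the $G$-conjugates of this restriction. After at most $|\Lambda|$ such steps we obtain $N_j$ satisfying (b).

It remains to bound the length of this construction in terms of $\FF$, $b$ and $|G:N|$. If it is long enough, Lemma~\ref{finite} gives a set $J$ of indices, as large as we wish, for which the $G/N$-algebras $B(\chi_j)$ are isomorphic. Identify them, and define $\theta_j$ and $T$ as in Lemma~\ref{triple}. By (a), the $\theta_j$ have a common degree $d>1$, and $|G:T|d^2=\pi(N)$. For $i<j<l$ in $J$ put $\Theta_{ijl}=\theta_i\overline\theta_j\theta_l$.

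\smallskip
\emph{Each $\Theta_{ijl}$ is irreducible.} Take $(\varphi,\theta,U)$ to be first $(\theta_i,\overline\theta_j,N_{j-1})$ and then $(\theta_i\overline\theta_j,\theta_l,N_{l-1})$. In each case we assume that $\varphi$ is irreducible and show that $\varphi\theta$ is. By (a), $\theta_U$ is irreducible. If $\mu,\mu'$ are linear constituents of $\varphi_U$ with $\mu\theta_U=\mu'\theta_U$, then taking determinants gives $(\mu'\overline\mu)^d=1$, so $\mu=\mu'$ by (b). Writing characters for the modules affording them, we deduce by counting dimensions that $\End_U(\varphi\theta)=\End_U(\varphi)\otimes1$. Taking $N$-fixed points gives $\End_N(\varphi\theta)=\CC$.

\smallskip
\emph{Some $\Theta_{ijl}$ has inertia group $T$.} Otherwise, color each triple by an element of $G/N$ outside $T/N$ that fixes $\Theta_{ijl}$. By Ramsey's theorem, there are $i<j<l<m$ in $J$ and $g\in G\smallsetminus T$ such that $g$ fixes all four associated products. Put $\kappa_j=\det(\theta_j^g)/\det(\theta_j)$. Taking determinants shows that each of the three factors in
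\[
\kappa_m=(\kappa_j\kappa_l^{-1}\kappa_m)\,(\kappa_i\kappa_l^{-1}\kappa_m)^{-1}\,(\kappa_i\kappa_j^{-1}\kappa_m)
\]
has order dividing $d^2$. So $\kappa_m^{d^2}=1$. Now restrict the equation $\Theta_{ijm}^g=\Theta_{ijm}$ to $U=N_{m-1}$ and compare irreducible constituents. We get $(\theta_m^g)_U=\nu(\theta_m)_U$, where $\nu$ is a product of four factors as in (b). Then $\nu^d=(\kappa_m)_U$, so $\nu^{d^3}=1$, and $\nu=1$ by (b). By (a) we have $\theta_m^g=\theta_m$, contrary to $g\notin T$.

\smallskip
Lemma~\ref{triple} now gives an irreducible constituent $\chi$ of $\chi_i\overline\chi_j\chi_l$ over such a $\Theta_{ijl}$. Its values lie in $\LL\cap\EE=\FF$, and it is strongly real in the strongly real case. So $\chi\in\cX$, and $\pi(N)\ge|G:T|d^6>\pi(N)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-fields}]
Assume (i). Starting from $G$ and applying Proposition~\ref{descent} at most $b^2$ times, we reach a normal subgroup $A$ with $\pi(A)=0$ whose index is bounded in terms of $\FF$ and $b$. This proves (ii) and its strongly real version.

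Assume that (i) fails for $n_0$. Let $\xi_m$ denote a primitive $m$th root of unity. For each prime $p$ the fields $\FF(\xi_{p^a})$, $a\ge1$, form a chain, and if $p>n_0$, those of degree at most $n_0$ equal $\FF(\xi_p)$. So there are an integer $n$ and primes $p_1,p_2,\dots$ such that the $\FF(\xi_{p_j})$ are distinct extensions of degree $n$. Fix a prime $r\nmid n$, and let $N_j=C_{p_j}\wr C_r$, with base group $B_j$. Put
\[
G=(N_1\times\dots\times N_k)\rtimes\langle s\rangle,
\]
where $s$ has order $n$, centralizes each top group $C_r$, and acts on each $B_j$ as a scalar of order $n$. An element $\gamma\in\Gal(\overline\FF/\FF)$ acts on $\Irr(B_j)$ as a unique element $\omega_j(\gamma)\in\langle s\rangle$, and the homomorphisms $\omega_j$ have distinct kernels.

Let an $\FF$-valued $\chi\in\Irr(G)$ lie over $\mu=\mu_1\times\dots\times\mu_k\in\Irr(\prod B_j)$. Each $\mu^\gamma$ is $G$-conjugate to $\mu$. As $r\nmid n$, no nontrivial element of $\langle s\rangle$ sends a nonprincipal $\mu_j$ to an $N_j$-conjugate of itself. So if $\mu_i$ and $\mu_j$ are nonprincipal, then $\omega_i=\omega_j$, and hence $i=j$. Thus $\Ker(\chi)$ contains all but at most one of the $B_j$, and $\chi(1)\le rn$.

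On the other hand, inducing $\lambda\times1\times\dots\times1$, with $\lambda\ne1$, from $B_j$ to the quotient $N_j\rtimes\langle s\rangle$ gives an $\FF$-valued irreducible character that is faithful on $N_j$. So for $A$ as in (ii), the group $A\cap\prod N_j$ is abelian. Since $\prod N_j$ has an irreducible character of degree $r^k$, we get $|G:A|\ge r^k$. As $k$ is arbitrary, (ii) fails.
\end{proof}

\section{Sylow $2$-subgroups -- Theorem~\ref{main-sylow}}\label{sec-sylow}

For a group $X$ with a normal $2$-complement $N$, let $m(X)$ be the largest size of an $X$-orbit on $\Irr(N)$ that is closed under complex conjugation. The next result is a real version of the case $p=2$ of \cite[Theorem~A]{Moreto}. Its final count is that of \cite{MoW}.

\begin{proposition}\label{nineteen}
If $X$ has a normal $2$-complement $N$ and $\bO_2(X)=1$, then $|X:N|\le m(X)^{19}$.
\end{proposition}

\begin{proof}
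We start with three facts about an arbitrary group $Y$ with a normal $2$-complement $M$. First, $m(Y/L)\le m(Y)$ for $L\unlhd Y$. Second, if $U\unlhd Y$ has odd order and $\lambda\in\Irr(U)$ is $Y$-conjugate to $\overline\lambda$, then
\begin{equation}\label{two-part}
|Y:I_Y(\lambda)|_2\le m(Y).
\end{equation}
Indeed, $\lambda$ is $x$-real for some $2$-element $x$. By Lemma~\ref{parity} it lies under an $x$-real $\theta\in\Irr(M)$, and $I_Y(\theta)\le MI_Y(\lambda)$ by Clifford's theorem.

Third, we claim that
\begin{equation}\label{layer}
|\bF_2(Y):\bF(Y)|_2\le m(Y)^2 .
\end{equation}
Let $E/\bF(Y)=\bO_2(Y/\bF(Y))$ and $U=\bO_{2'}(\bF(Y))$. By coprime action $\bC_E(U/\Phi(U))$ is nilpotent, so $E/\bF(Y)$ acts faithfully on $\Irr(U/\Phi(U))$. Let $W=W_1\oplus\dots\oplus W_k$ be a minimal faithful submodule for this action, with each $W_i$ irreducible. The kernel of the action on $\bigoplus_{j\ne i}W_j$ contains a central involution, which must invert $W_i$. The product of these involutions inverts $W$. By (R3), some $\lambda\in W$ has an $E$-orbit of size at least $|E:\bF(Y)|^{1/2}$. This size is a power of $2$ dividing $|Y:I_Y(\lambda)|$, so \eqref{two-part} gives \eqref{layer}.

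We now use induction on $|X|$. We may assume that $\bO_2(X/L)\ne1$ whenever $1\ne L\unlhd X$ has odd order. By (R1) we then have $\Phi(X)=1$, and $V=\bF(X)=V_1\times\dots\times V_k$ with each $V_i$ minimal normal of odd order. Let $Q$ be a Sylow $2$-subgroup of $X$. Since $\bO_2(X/V_i)\ne1$, some involution $z_i\in\bZ(Q)$ is central in $X$ modulo $V_i$. Then $z_i$ centralizes $V_j$ for $j\ne i$. Also $\bC_{V_i}(z_i)\unlhd X$, and this subgroup is not $V_i$ because $\bO_2(X)=1$. So $z_i$ inverts $V_i$, and $z_1\cdots z_k$ inverts $V$.

Thus every $\lambda\in\Irr(V)$ is conjugate to $\overline\lambda$. By (R4) we can choose $\lambda$ with $I_X(\lambda)\le\bF_{10}(X)$, and then $|X:\bF_{10}(X)|_2\le m(X)$ by \eqref{two-part}. Applying \eqref{layer} to $X/\bF_j(X)$ for $0\le j\le8$ gives $|\bF_{10}(X)|_2\le m(X)^{18}$.
\end{proof}

We can now prove Theorem~\ref{main-sylow}, together with a bound that is needed in Section~\ref{sec-abelian}.

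\begin{theorem}\label{sylow-again}
For every finite group $G$,
\[
|G:\bO_2(G)|_2\le2^{c\,e_+(G)}\quad\text{and}\quad|G:\bO_{2,2'}(G)|\le b_+(G)^c .
\]
\end{theorem}

\begin{proof}
We may assume that $\bO_2(G)=1$. Put $e=e_+(G)$, $N=\bO_{2'}(G)$ and $M/N=\bO_2(G/N)$. By Lemma~\ref{lift} and Clifford's theorem, $m(M)\le2^e$. So $|M:N|\le2^{19e}$ by Proposition~\ref{nineteen}. Since $M/N=\bF(\Sol(G)/N)$, (R2) gives $|\Sol(G):N|\le2^{62e}\le b_+(G)^{62}$. Now apply Proposition~\ref{radical}.
\end{proof}

\begin{example}\label{ex-average}
Let $n\ge2$, let $q\equiv1\pmod{2^n}$ be a prime, and let $m$ be odd. Put $G=(C_m\times C_q)\rtimes\langle s\rangle$, where $s$ has order $2^n$, inverts $C_m$, and acts faithfully on $C_q$. No element inverts nontrivial characters of both $C_m$ and $C_q$. The strongly real irreducible characters are therefore two linear ones, $(m-1)/2$ of degree $2$, and $(q-1)/2^n$ of degree $2^n$. So $\acd_{2,+}(G)\to2$ as $m\to\infty$, while $|G:\bF(G)|=|G:\bO_2(G)|_2=2^n$.
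\end{example}

\section{The Fitting subgroup -- Theorem~\ref{main-fitting}}\label{sec-fitting}

In this section, vector spaces are finite and are taken over prime fields. For a subspace $A$ of $V$ we write $\delta(A)=\dim A/\dim V$, and for a subset $A$ of a finite set $\Omega$ we write $\delta(A)=|A|/|\Omega|$. We begin with the familiar argument behind Harder--Narasimhan filtrations.

\begin{lemma}\label{slope}
Consider the lattice of subspaces of an irreducible $H$-module, or of subsets of a transitive $H$-set, with least element $\mathbf0$ and greatest element $\mathbf1$. Let $f$ be an $H$-invariant real function on it with $f(\mathbf0)=0$ and
\[
f(A\vee B)+f(A\wedge B)\ge f(A)+f(B).
\]
Then $f(A)\le\delta(A)f(\mathbf1)$ for all $A$.
\end{lemma}

\begin{proof}
Let $\mu$ be the maximum of $f(A)/\delta(A)$ over $A\ne\mathbf0$. The function $f-\mu\delta$ is nonpositive and satisfies the same inequality, so its zeros are closed under joins. The join of all its zeros is nonzero and $H$-invariant, so it is $\mathbf1$. Thus $\mu=f(\mathbf1)$.
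\end{proof}

The following observation will be used twice. Let $H\le\GL(V)$ be irreducible and primitive, and let $M\unlhd H$ be nilpotent of class at most $2$. Then
\begin{equation}\label{half}
\dim\bC_V(y)\le\tfrac12\dim V\quad\text{for all }1\ne y\in M .
\end{equation}
Indeed, $\bZ(M)$ acts homogeneously, so its nonidentity elements fix no nonzero vector. If $y\notin\bZ(M)$, then $1\ne[y,m]\in\bZ(M)$ for some $m\in M$, and so $\bC_V(y)\cap\bC_V(y^m)=0$.

\begin{theorem}\label{subspace}
Let $H\le\GL(V)$ be irreducible, let $E$ be a nilpotent normal subgroup of $H$ of odd order, and let $U$ be any subspace of $V$. Then some $u\in U$ satisfies
\[
|E:\bC_E(u)|\ge|E|^{\delta(U)/208}.
\]
\end{theorem}

\begin{proof}
(i) We first assume that $\delta(U)\ge7/8$, and find $u\in U$ with $|E:\bC_E(u)|\ge|E|^{1/52}$.

By repeatedly decomposing imprimitive summands we obtain direct sum decompositions $\cP_0=\{V\},\cP_1,\dots,\cP_l$ of $V$, each refining the previous one and each permuted transitively by $H$, with the following properties. For $W\in\cP_j$, the group $\bN_H(W)$ is irreducible on $W$. If $j<l$, it permutes primitively the members of $\cP_{j+1}$ inside $W$. If $j=l$, it is a primitive linear group on $W$. Let $E_j\unlhd H$ be the kernel of $E$ on $\cP_j$, and put $E_{l+1}=1$.

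Call $h\in E_j$ \emph{active} on $W\in\cP_j$ if $j<l$ and $h$ moves a member of $\cP_{j+1}$ inside $W$, or if $j=l$ and $h$ is nontrivial on $W$. We claim that then $|\bC_W(h)|\le|W|^{1/2}$. A nontrivial nilpotent normal subgroup of a primitive permutation group is regular. So if $j<l$, then $h$ moves every member of $\cP_{j+1}$ inside $W$, and the claim follows. If $j=l$, every characteristic abelian subgroup of the image of $E_l$ in $\GL(W)$ is cyclic. This image has odd order, so it has class at most $2$ by P.~Hall's theorem \cite[Satz~III.13.10]{Huppert}, and \eqref{half} applies.

Let $\pi_W$ be the projection onto $W$ associated with $\cP_j$. Call $W$ \emph{good} if $|\pi_W(U)|\ge|W|^{3/4}$. Since $U\le\bigoplus_W\pi_W(U)$, at least half of the members of $\cP_j$ are good.

Choose $u_1,\dots,u_{13}\in U$ uniformly and independently, and let $C$ be their joint centralizer in $E$. An element that is active on a good $W$ fixes all the $\pi_W(u_i)$ with probability at most $|W|^{-13/4}$. By (R2), the image of $E_j$ in $\GL(W)$ has order at most $|W|^{9/4}$. So the probability that some element of $C\cap E_j$ is active on a given good $W$ is at most $1/|W|\le1/2$. Let $\Gamma_j$ be the set of all $W\in\cP_j$ on which some element of $C\cap E_j$ is active. We have shown that the expected value of $\delta(\Gamma_j)$ is at most $3/4$.

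For $\Gamma\subseteq\cP_j$, let $E_\Gamma$ be the group of elements of $E_j$ that are active on no $W\notin\Gamma$. Then $E_\emptyset=E_{j+1}$, $E_{\Gamma\cap\Delta}=E_\Gamma\cap E_\Delta$ and $E_{\Gamma\cup\Delta}\supseteq E_\Gamma E_\Delta$. Lemma~\ref{slope}, applied to $\log|E_\Gamma:E_{j+1}|$, gives
\[
\log|C\cap E_j:C\cap E_{j+1}|\le\delta(\Gamma_j)\log|E_j:E_{j+1}| .
\]
Sum over $j$ and take expected values. For some choice of the $u_i$ we get $|E:C|\ge|E|^{1/4}$, and then one of the $u_i$ has the required orbit.

\smallskip
(ii) In general we may assume that $\delta=\delta(U)>0$. Apply Lemma~\ref{slope} to $f(A)=\sum_{g\in H}\dim(A\cap U^g)$. It shows that for each subspace $A$ there is $g\in H$ with $\dim(A\cap U^g)\le\delta\dim A$, that is,
\[
1-\delta(A+U^g)\le(1-\delta)(1-\delta(A)).
\]
So some sum of $t=\lceil3/\delta\rceil\le4/\delta$ translates of $U$ has dimension at least $\frac78\dim V$. By (i) it contains a vector $u_1^{g_1}+\dots+u_t^{g_t}$, with $u_i\in U$, whose $E$-orbit has size at least $|E|^{1/52}$. As $E\unlhd H$, this size is at most $\prod_i|E:\bC_E(u_i)|$, and the theorem follows.
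\end{proof}

Part (i) of the next lemma goes back to Herzog and Praeger \cite{HP}. For solvable groups, Wolf \cite{Wolf} proved (ii) with $2/3$ in place of $3/4$.

\begin{lemma}\label{fixed}
Let $H=\bO^{2'}(H)$, and let $P$ be a Sylow $2$-subgroup of $H$.
\begin{enumerate}
\item[(i)] If $H$ is transitive on a set of more than one point, then $P$ fixes at most half of the points.
\item[(ii)] If $V$ is a nontrivial irreducible $H$-module of odd characteristic, then $\dim\bC_V(P)\le\frac34\dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Passing to a maximal system of blocks, we may assume that $H$ is primitive and faithful. If a minimal normal subgroup $M$ is abelian, then no nonidentity element of $H$ fixes more than half of the points. Otherwise $M\le\langle P,P^g\rangle$ for some $g$ by (R5), so $P$ and $P^g$ have no common fixed point.

(ii) We may assume that $H$ is faithful. If $V$ is imprimitive with $k$ summands, then $P$ has at most $3k/4$ orbits on them by (i), and we are done. If $H$ is abelian, then $H=P$ and $\bC_V(P)=0$. So let $V$ be primitive, and let $M$ be minimal among the noncentral normal subgroups of $H$.

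If $M$ is perfect, then $M/(M\cap\bZ(H))$ is a product of nonabelian simple groups. So $M\le\langle P,P^g\rangle$ for some $g$ by (R5), and $\bC_V(P)\cap\bC_V(P^g)=0$. Otherwise $M'\le\bZ(H)$. Since the conjugates of $P$ generate $H$, there are $m\in M$ and $x\in P$ with $y=[m,x]\ne1$. Then $\bC_V(P)\cap\bC_V(P^m)\le\bC_V(y)$, and the bound follows from \eqref{half}.
\end{proof}

We now prove the upper bound in Theorem~\ref{main-fitting}.

\begin{theorem}\label{fitting-again}
Let $K=\bO^{2'}(G)$, $b=b_+(G)$ and $e=e_+(G)$. Then $|K:\bF(K)|\le b^{ce}$.
\end{theorem}

\begin{proof}
By (R7) we may assume that $G=K$. If $e=0$, then $G$ is a $2$-group by Theorem~\ref{sylow-again}, so let $e\ge1$. By (R1), $G/\Phi(G)=A\rtimes H$ with $A=\bF(G)/\Phi(G)$ and $H\cong G/\bF(G)$. Write $V=\Irr(A)$ additively as $V_1\oplus\dots\oplus V_k$, with each $V_i$ an irreducible $H$-module.

The functions on $A$ form the permutation module of $A\rtimes H$ on the cosets of $H$. Each orbit $v^H\subseteq V$ spans an irreducible submodule, which is stable under complex conjugation if $-v\in v^H$. Therefore
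\begin{equation}\label{real-orbit}
|v^H|\le b\quad\text{whenever }-v\in v^H .
\end{equation}

The group $E=\bO_{2'}(\bF(H))$ is faithful on $V$ by (R1). Put $E_i=\bC_E(V_1\oplus\dots\oplus V_i)$ and $a_i=|E_{i-1}:E_i|$, so that $|E|=\prod_ia_i$. For $x\in H$, let $U_i(x)$ be the kernel of $x+1$ on $V_i$, and let $\delta_i(x)=\dim U_i(x)/\dim V_i$. Apply Theorem~\ref{subspace} to the image of $E_{i-1}$ in $\GL(V_i)$. It gives $u_i\in U_i(x)$ whose $E_{i-1}$-orbit has size at least $a_i^{\delta_i(x)/208}$. The vector $v=\sum_iu_i$ satisfies $v^x=-v$, and
\[
|E:\bC_E(v)|=\prod_i|E_{i-1}:\bC_{E_{i-1}}(v)E_i|\ge\prod_i|E_{i-1}:\bC_{E_{i-1}}(u_i)| .
\]
So \eqref{real-orbit} yields
\begin{equation}\label{weights}
\prod_ia_i^{\delta_i(x)}\le b^{208}\quad\text{for every }x\in H .
\end{equation}

Let $P$ be a Sylow $2$-subgroup of $H$, of order $2^n$. By Theorem~\ref{sylow-again}, $n\le ce$. Put $x_0=1$, and choose $x_1,\dots,x_n\in P$ such that $P_j=\langle x_1,\dots,x_j\rangle$ has order $2^j$. Then $x_j^2\in P_{j-1}$. We claim that $\sum_{j=0}^n\delta_i(x_j)\ge1/4$ whenever $a_i>1$. If $|V_i|$ is even, then $\delta_i(x_0)=1$. If $|V_i|$ is odd, then $[V_i,x_j]=U_i(x_j)\oplus[V_i,x_j^2]$, so
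\[
[V_i,P_j]=[V_i,P_{j-1}]+U_i(x_j).
\]
Thus the subspaces $U_i(x_j)$ span $[V_i,P]$, and the claim follows from Lemma~\ref{fixed}(ii).

Multiplying \eqref{weights} over $x_0,\dots,x_n$ gives $|E|\le b^{832(n+1)}$. By (R2) and Proposition~\ref{radical},
\[
|H|\le|H:\Sol(H)|\cdot|\bF(H)|^{13/4}\le b^{c_0}\bigl(2^nb^{832(n+1)}\bigr)^{13/4}.
\]
Since $b\ge2$, $e\ge1$ and $n\le ce$, this is a bound of the required form.
\end{proof}

The following example completes the proof of Theorem~\ref{main-fitting}.

\begin{example}\label{ex-sharp}
Let $n\ge1$, let $r$ be an odd prime, and let $q\equiv1\pmod{2^nr}$ be a prime. Put
\[
H=(\langle y_1\rangle\times\dots\times\langle y_n\rangle)\rtimes\langle s\rangle,
\]
where each $y_i$ has order $r$, and $s$ has order $2^{n+1}$ and inverts every $y_i$. Choose $\omega,\xi_i\in\FF_q^\times$ of orders $r$ and $2^i$. For $1\le i\le n$, let $H$ act on $V_i=\FF_q^2$ by
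\[
y_i\mapsto\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix},\qquad
y_j\mapsto1\ \ (j\ne i),\qquad
s\mapsto\begin{pmatrix}0&1\\\xi_i&0\end{pmatrix}.
\]
Let $G=(V_1\oplus\dots\oplus V_n)\rtimes H$. Then $G=\bO^{2'}(G)$, $\bO_2(G)=\bZ(G)=1$, and $|G:\bF(G)|=2^{n+1}r^n$.

Let $h=ys^a$ with $y\in\langle y_1,\dots,y_n\rangle$. If $a$ is odd, then $h^2$ acts on $V_i$ as the scalar $\xi_i^a\ne1$, so $-1$ is not an eigenvalue of $h$. If $a$ is even and $h$ has eigenvalue $-1$ on $V_i$, then $\xi_i^{a/2}=-1$, and this determines $i$. Hence the kernel of a real $\chi\in\Irr(G)$ contains all but at most one of the $V_i$. The quotient $V_i\rtimes H$ has the abelian normal subgroup $V_i\times\prod_{j\ne i}\langle y_j\rangle$, so $\chi(1)$ divides $2^{n+1}r$.

If $2^n<r<2^{n+1}$, then $b=b_+(G)\le2^{2n+2}$ and $|G:\bF(G)|>2^{n^2}\ge b^{(\log b)/16}$. Moreover, $b\to\infty$ with $n$ by Theorem~\ref{fitting-again}. If instead we fix $n$ and let $r\to\infty$, we see that the exponent in Theorem~\ref{fitting-again} must grow linearly with $e$. Finally, no real degree is divisible by $r^2$, although $|G:\bO_r(G)|_r=r^n$.
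\end{example}

\section{Abelian sections of small index -- Theorem~\ref{main-abelian}}\label{sec-abelian}

Let $N$ be a group of odd order with an automorphism $x$ of $2$-power order. For an $x$-invariant subgroup $H$, let $\beta(H)$ be the largest degree of an $x$-real irreducible character of $H$. By Lemma~\ref{parity}, $\beta(H)\le\beta(N)$. As in the proof of the Isaacs--Passman theorem, we lower this degree step by step.

\begin{lemma}\label{obstruction}
If $\beta=\beta(N)>1$, then there are $x$-invariant subgroups $H\unlhd J\le N$ with $|N:H|\le\beta^{13/2}$ and an $x$-real linear character $\lambda$ of $H$ that does not extend to $J$.
\end{lemma}

\begin{proof}
Let $J$ be a minimal $x$-invariant subgroup having a nonlinear $x$-real character $\varphi\in\Irr(J)$ with $|N:J|\varphi(1)\le\beta$. It suffices to find $H$ and $\lambda$ with $|J:H|\le\varphi(1)^{13/2}$. Write $\overline J=J/\Ker(\varphi)$.

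Suppose that $\overline J$ has a noncentral characteristic abelian subgroup $B/\Ker(\varphi)$. By Lemma~\ref{parity}, $\varphi_B$ has an $x$-real linear constituent $\mu$. Then $T=I_J(\mu)<J$ is $x$-invariant, and the Clifford correspondent $\lambda_0\in\Irr(T)$ of $\varphi$ is $x$-real. By the minimality of $J$, the character $\lambda_0$ is linear and $T$ is maximal among the proper $x$-invariant subgroups of $J$. So $J\rtimes\langle x\rangle$ acts primitively on the $\varphi(1)$ cosets of $T\langle x\rangle$. A solvable primitive group has a regular Fitting subgroup. Hence (R2) shows that the core $H$ of $T$ in $J$ has index at most $\varphi(1)^{13/4}$. The character $\lambda=(\lambda_0)_H$ restricts to $\mu$, so it is not even $J$-invariant.

Suppose instead that all characteristic abelian subgroups of $\overline J$ are central. Put $F=\bF(\overline J)$, so that $Z=\bZ(F)=\bZ(\overline J)$. The group $F$ is nonabelian because it contains its centralizer. Its class is $2$, since otherwise the penultimate nontrivial term of its lower central series would be abelian and noncentral. Let $\lambda$ be the faithful linear character of $Z$ under $\varphi$. It is $x$-real and nontrivial on $F'$. The irreducible characters of $F$ over $\lambda$ have degree $|F:Z|^{1/2}$, so $|F:Z|\le\varphi(1)^2$. As $\bF(\overline J/Z)=F/Z$, (R2) gives $|\overline J:Z|\le\varphi(1)^{13/2}$. Take $H$ to be the preimage of $Z$.
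\end{proof}

\begin{proposition}\label{one-element}
Let $\beta=\beta(N)$. Then $N$ has an $x$-invariant subgroup $A$ of index at most $\beta^{9\log\beta}$ such that every element of $A'$ fixed by $x^2$ is fixed by $x$.
\end{proposition}

\begin{proof}
We first show that if $\beta>1$, then some $x$-invariant subgroup $M$ of index at most $\beta^9$ has $\beta(M)\le\beta/2$. Take $H$, $J$ and $\lambda$ from Lemma~\ref{obstruction}. If $\beta(H)\le\beta/2$, we take $M=H$, so assume otherwise. Let $D$ be the $x$-invariant group of linear characters of $H$ generated by the $\lambda^g\overline\lambda$ with $g\in J$.

Let $\psi\in\Irr(H)$ be any $x$-real character with $\psi(1)>\beta/2$. An $x$-real irreducible character of $J$ over $\psi$ has degree at most $\beta$ and divisible by $\psi(1)$. So $\psi$ has an extension $\psi_1$ to $J$. In the same way $\psi\lambda$ has an extension $\psi_2$. As $\psi$ and $\psi\lambda$ are both $J$-invariant,
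\begin{equation}\label{stabilize}
\psi\nu=\psi\quad\text{for all }\nu\in D .
\end{equation}
In particular, every $\nu\in D$ occurs in $\psi\overline\psi$, and so $|D|\le\beta^2$. Also $\lambda$ occurs exactly once in $(\psi_2\overline\psi_1)_H$. If $\lambda$ were $J$-invariant, this one-dimensional component would extend it to $J$. Hence $D\ne1$.

Let $M$ be the intersection of the kernels of the members of $D$. It is $x$-invariant, and $|N:M|\le\beta^{17/2}$. An $x$-real irreducible character of $M$ of degree greater than $\beta/2$ would extend to an $x$-real character $\psi$ of $H$, by the same degree argument. Then \eqref{stabilize} would contradict Gallagher's theorem. So $\beta(M)\le\beta/2$.

After at most $\log\beta$ such steps we reach an $x$-invariant subgroup $A$ of the required index with $\beta(A)=1$. Let $a\in A'$ be fixed by $x^2$. Then $x$ inverts $y=a^{-1}a^x\in A'$, so a faithful linear character of $\langle y\rangle$ is $x$-real. By Lemma~\ref{parity} it lies under a linear character of $A$. Hence $y=1$.
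\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-abelian}]
If $b=1$, then $|G|$ is odd by Theorem~\ref{sylow-again}, and we take $A=G$. So let $b\ge2$. Put $N=\bO_{2'}(G)$ and $K=\bO^{2'}(G)$, and let $P$ be a Sylow $2$-subgroup of $G$, of order $2^n$. By Theorem~\ref{sylow-again}, $2^n\le|G:N|\le b^c$. Choose generators $x_1,\dots,x_n$ of $P$ with $x_j^2\in\langle x_1,\dots,x_{j-1}\rangle$.

By Lemma~\ref{lift}, every $x_j$-real irreducible character of $N$ has degree at most $b$. Let $A_j\le N$ be the subgroup given by Proposition~\ref{one-element} for $x_j$, and put $D=\bigcap_jA_j$. By induction on $j$, each $x_j$ centralizes $D'$. So $P$ centralizes $D'$, and $t=|G:D|$ satisfies $\log t\le c(\log b)^3$.

The group $L_0=\langle P^d:d\in D\rangle$ also centralizes $D'$. Write $\nu(X)$ for the number of Sylow $2$-subgroups of $X$. Then
\[
\nu(L_0)\ge|D:\bN_D(P)|\ge\nu(G)/t .
\]
Suppose that $P\le L<L^*\le G$ with $L^*=\bO^{2'}(L^*)$. The proportion of the cosets of $L$ in $L^*$ that are fixed by $P$ is $\nu(L)/\nu(L^*)$, and this is at most $1/2$ by Lemma~\ref{fixed}(i). So if we adjoin conjugates of $L_0$ one at a time, $\nu$ at least doubles whenever the group grows. Consequently $K=\langle L_0^{g_1},\dots,L_0^{g_k}\rangle$ for some $g_i\in G$, with $k\le1+\log t$.

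Put $D_1=\bigcap_iD^{g_i}$ and $R=\bC_N(K)\unlhd G$. Then $D_1'\le R$, so $N/R$ has an abelian subgroup of index at most $t^k$. By the Chermak--Delgado theorem \cite[Theorem~1.41]{IsaacsFGT}, it has a characteristic abelian subgroup $A/R$ of index at most $t^{2k}$. Now $A\unlhd G$ has odd order, $K$ centralizes $A'$, and
\[
\log|G:A|\le(2k+1)\log t\le c(\log b)^6 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} M. Brou\'e and J. Michel, Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini, \emph{J. Reine Angew. Math.} \textbf{395} (1989), 56--67.

\bibitem{Atlas} J.\,H. Conway, R.\,T. Curtis, S.\,P. Norton, R.\,A. Parker and R.\,A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{CHMN} J.\,P. Cossey, Z. Halasi, A. Mar\'oti and H.\,N. Nguyen, On a conjecture of Gluck, \emph{Math. Z.} \textbf{279} (2015), 1067--1080.

\bibitem{DM} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, 1991.

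\bibitem{Dixon} J.\,D. Dixon, The Fitting subgroup of a linear solvable group, \emph{J. Austral. Math. Soc.} \textbf{7} (1967), 417--424.

\bibitem{DNT} S. Dolfi, G. Navarro and P.\,H. Tiep, Primes dividing the degrees of the real characters, \emph{Math. Z.} \textbf{259} (2008), 755--774.

\bibitem{DTZ} S. Dolfi, P.\,H. Tiep and Y. Zeng, Degrees of $p$-rational characters and normality of Sylow $p$-subgroups, arXiv:2607.01706.

\bibitem{Feit} W. Feit, Extending Steinberg characters, \emph{Contemp. Math.} \textbf{153} (1993), 1--9.

\bibitem{Gluck} D. Gluck, The largest irreducible character degree of a finite group, \emph{Canad. J. Math.} \textbf{37} (1985), 442--451.

\bibitem{Gow} R. Gow, Real-valued and $2$-rational group characters, \emph{J. Algebra} \textbf{61} (1979), 388--413.

\bibitem{GM} R. Gow and J. Murray, Self-dual modules in characteristic two and normal subgroups, arXiv:2007.02636.

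\bibitem{Guralnick} R.\,M. Guralnick, Generation of simple groups, \emph{J. Algebra} \textbf{103} (1986), 381--401.

\bibitem{HP} M. Herzog and C.\,E. Praeger, On the fixed points of Sylow subgroups of transitive permutation groups, \emph{J. Austral. Math. Soc.} \textbf{21} (1976), 428--437.

\bibitem{HT} N.\,N. Hung and P.\,H. Tiep, Irreducible characters of even degree and normal Sylow $2$-subgroups, arXiv:1606.05807.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Isaacs} I.\,M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{IsaacsOrbits} I.\,M. Isaacs, Large orbits in actions of nilpotent groups, \emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 45--50.

\bibitem{IsaacsFGT} I.\,M. Isaacs, \emph{Finite Group Theory}, American Mathematical Society, 2008.

\bibitem{IN} I.\,M. Isaacs and G. Navarro, Groups whose real irreducible characters have degrees coprime to $p$, \emph{J. Algebra} \textbf{356} (2012), 195--206.

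\bibitem{IP} I.\,M. Isaacs and D.\,S. Passman, Groups with representations of bounded degree, \emph{Canad. J. Math.} \textbf{16} (1964), 299--309.

\bibitem{Ito} N. It\^o, Some studies on group characters, \emph{Nagoya Math. J.} \textbf{2} (1951), 17--28.

\bibitem{MaW} O. Manz and T.\,R. Wolf, \emph{Representations of Solvable Groups}, Cambridge University Press, 1993.

\bibitem{MT} S. Marinelli and P.\,H. Tiep, Zeros of real irreducible characters of finite groups, \emph{Algebra Number Theory} \textbf{7} (2013), 567--593.

\bibitem{Michler} G.\,O. Michler, Brauer's conjectures and the classification of finite simple groups, Lecture Notes in Math. \textbf{1178}, Springer, 1986, 129--142.

\bibitem{Moreto} A. Moret\'o, Large orbits of $p$-groups on characters and applications to character degrees, \emph{Israel J. Math.} \textbf{146} (2005), 243--251.

\bibitem{MoW} A. Moret\'o and T.\,R. Wolf, Orbit sizes, character degrees and Sylow subgroups, \emph{Adv. Math.} \textbf{184} (2004), 18--36.

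\bibitem{NT} G. Navarro and P.\,H. Tiep, Degrees of rational characters of finite groups, \emph{Adv. Math.} \textbf{224} (2010), 1121--1142.

\bibitem{Robinson} G.\,R. Robinson, The Frobenius--Schur indicator and projective modules, \emph{J. Algebra} \textbf{126} (1989), 252--257.

\bibitem{Serre} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{Tiep} P.\,H. Tiep, Real ordinary characters and real Brauer characters, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 1273--1312.

\bibitem{Weil} A. Weil, Remarks on the cohomology of groups, \emph{Ann. of Math.} \textbf{80} (1964), 149--157.

\bibitem{Wolf} T.\,R. Wolf, Indices of centralizers for Hall-subgroups of linear groups, \emph{Illinois J. Math.} \textbf{43} (1999), no.~2.

\bibitem{YQ} Y. Yang and G. Qian, On $p$-parts of character degrees and conjugacy class sizes of finite groups, arXiv:1507.06724.

\bibitem{Zhang} B. Zhang, A proof of Gluck's conjecture, arXiv:2608.11525.

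\end{thebibliography}

\end{document}
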